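# Singular link Floer homology and crossing circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audoux extended link Floer homology to singular links with oriented double points by counting polygons on singular grid diagrams. We identify his complex with one graded piece of the link Floer complex of an ordinary link, obtained by resolving each double point and encircling it. Filtered invariance over $\mathbb Z$ and acyclicity for singular loops follow directly. No move of singular diagrams is used.

## Introduction

A *singular link* is an immersion of oriented circles in $\mathbb R^3$ whose only singularities are finitely many transverse double points. It is considered up to isotopies which keep these points transverse. To *orient* a double point is to orient the plane of its two tangent vectors or, equivalently, to order its two strands. A polynomial link invariant extends to singular links by Vassiliev's rule
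$$I(L_\times)=I(L_+)-I(L_-),$$
where $L_+$ and $L_-$ are the two resolutions of a double point.

The Alexander polynomial is categorified by link Floer homology, which can be computed on grid diagrams [MOS09, MOST07]. In the first part of his thesis [Aud07], B. Audoux lifted Vassiliev's rule to this setting. (A different singular theory is built in [OSS09].) He attached a complex $C^-(G)$ to every singular grid diagram $G$, and his main theorem is the following.

**Theorem 1 (Audoux).** *Let $G$ be a singular grid diagram, in which singular rows and singular columns are both allowed. Let $L$ be the singular link with oriented double points that it presents. Choose one variable $U_i$ on each of the $\ell$ components of $L$.*

1. *$C^-(G)$ is a filtered chain complex whose filtered quasi-isomorphism type over $\mathbb Z[U_1,\dots,U_\ell]$ depends only on $L$. So does its homology, and so do the homologies obtained by passing to the associated graded complex, by setting $U_1=\dots=U_\ell=0$, or by doing both.*
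2. *These homologies are the usual ones when $L$ has no double point. Each double point gives an exact triangle relating those of $L_+$, $L_-$ and $L_\times$.*
3. *They all vanish when $L$ has a singular loop.*

Audoux's most economical proof is in [Aud07, Appendix B] and [Aud09]. It first extends Cromwell's theorem on grid moves to singular grids. It then constructs a quasi-isomorphism for each move: commutation, stabilization, and a new move called rotation. Point 3 requires a separate argument, which in the thesis is a decomposition into 35 subcomplexes.

We replace all these steps by one comparison. Let $v_1,v_2$ be the ordered unit tangent vectors at a double point. Its *crossing circle* is the boundary of a small disc centred at the point, with normal vector $v_2-v_1$. The first strand crosses this disc negatively and the second positively. Let $L^\sharp$ be the ordinary link obtained from $L$ by adding all the crossing circles $C_1,\dots,C_k$ and then resolving every double point negatively. An isotopy of $L$ carries this construction along, so $L^\sharp$ depends only on $L$.

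The complex of a grid diagram $G^\sharp$ for $L^\sharp$ has one Alexander filtration per component. Let $C^-(G^\sharp)_{\mathbf 1}$ be its graded piece of degree $(1,\dots,1)$ for the filtrations of $C_1,\dots,C_k$. We filter this piece by the sum of the other Alexander gradings.

**Theorem 2.** *There are a grid diagram $G^\sharp$ for $L^\sharp$ and a filtered quasi-isomorphism*
$$C^-(G^\sharp)_{\mathbf 1}\longrightarrow C^-(G)$$
*which preserves the Maslov grading and is linear over all the variables of $G$.*

Point 1 of Theorem 1 then follows from the invariance theorem for ordinary links. Point 3 holds because the crossing circle of a singular loop is a split unknot. The orientation of a double point also acquires a simple meaning: it orients the crossing circle.

We use Audoux's definitions but none of his lemmas. The results we quote are those of [MOST07] on ordinary grids and Gallais's description of signs [Gal08]. The homotopy of §13 repackages the "almost inverse" of [Aud07, Section III.2], and it is obtained in the same way as the homotopies between variables in [MOST07]. Theorem 2 was suggested by Zibrowius's immersed curves for tangles [Zib20] and by Juhász's description of extremal Alexander gradings [Juh08]. Neither is used in the proof.

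In a draft [Aud], Audoux gives a geometric construction of the hat version and deduces that it vanishes for all singular connected sums. This strengthening of point 3, which we recover in §18, is therefore his. We know that draft only through its abstract and opening lines, and we cannot exclude an overlap with Theorem 2.

## User's guide

Paragraphs are numbered continuously. Chapter I contains reminders. Chapter II defines the singular complex and proves Theorem 2 and invariance. Chapter III treats the exact triangle and acyclicity. The Appendix is needed only for grids in which a decoration belongs both to a singular row and to a singular column.

## Chapter I. Link Floer homology

### 1. Algebraic tools

**§1. Conventions.** Differentials lower the Maslov grading by one. Our groups also carry one or several Alexander gradings. A map is *filtered* if it increases none of them, and its *associated graded* map keeps the terms which preserve all of them. A *filtered quasi-isomorphism* is a filtered chain map whose associated graded map is a quasi-isomorphism. Our filtered complexes have finite rank in each Maslov degree, so such a map is itself a quasi-isomorphism.

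For a free complex over a polynomial ring, the quotient by a variable is quasi-isomorphic to the cone of that variable. Hence quasi-isomorphisms between free complexes, filtered or not, survive when a variable is set to zero.

**§2. Cancellation and lifting.** For a direct sum decomposition of a complex, $\partial_{QP}$ denotes the component of the differential from $P$ to $Q$.

**Lemma 1.1.** *Let $\mathcal C=P\oplus Q\oplus N$ as a module, and suppose that $\partial_{QP}$ is bijective. Then there is a quasi-isomorphism*
$$\mathcal C\longrightarrow\big(N,\ \partial_{NN}-\partial_{NP}\,\partial_{QP}^{-1}\,\partial_{QN}\big).$$
*In particular, $\mathcal C$ is acyclic if $N=0$.*

*Proof.* The map $\partial$ is injective on $P$, and $\mathcal C=P\oplus\partial P\oplus N$. Take the quotient by the acyclic subcomplex $P\oplus\partial P$. ∎

**Lemma 1.2.** *Let $\mathcal K',\mathcal K''\subset\mathcal C$ be subcomplexes such that $\mathcal K'$, $\mathcal K''$ and $\mathcal K'\cap\mathcal K''$ are contractible, and put $\mathcal K=\mathcal K'+\mathcal K''$. Let $\mathcal F$ be a complex which is a finitely generated free module. Then every quasi-isomorphism $\mathcal F\to\mathcal C/\mathcal K$ lifts to a quasi-isomorphism $\mathcal F\to\mathcal C$.*

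*Proof.* The sequence $0\to\mathcal K'\cap\mathcal K''\to\mathcal K'\oplus\mathcal K''\to\mathcal K\to0$ is exact, and it remains so after applying $\mathrm{Hom}(\mathcal F,\cdot)$. Hence $\mathcal K$ and $\mathrm{Hom}(\mathcal F,\mathcal K)$ are acyclic.

Let $f$ be a homogeneous linear lift of the given map. Then $\partial f-f\partial$ is a cycle of $\mathrm{Hom}(\mathcal F,\mathcal K)$, so it equals $\partial h-h\partial$ for some $h\colon\mathcal F\to\mathcal K$. The lift $f-h$ is a chain map, and it is a quasi-isomorphism because $\mathcal K$ is acyclic. ∎

### 2. Grid complexes

**§3. States and gradings.** A *grid diagram* is an $n\times n$ grid with one $O$ and one $X$ in each row and each column. These *decorations* form sets $\mathbb O$ and $\mathbb X$. The associated link runs from $X$ to $O$ in columns and from $O$ to $X$ in rows, with the vertical strands on top.

We glue the grid into a torus. A *state* consists of $n$ dots at intersections of grid lines, one on each line. A *rectangle* from $x$ to $y$ has its south-west and north-east corners in $x$ and its other corners in $y$, the two states agreeing elsewhere. It is *empty* if its interior contains no dot.

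We regard a rectangle as moving the dot of each line that carries one of its sides. The dot moves up along the left side, down along the right side, rightwards along the bottom side and leftwards along the top side.

For two points of the plane, set $\mathcal J(z,z')=\frac12$ if one is strictly north-east of the other, and $\mathcal J(z,z')=0$ otherwise. Extend $\mathcal J$ bilinearly. The Maslov grading, and the Alexander grading of a component $K$, are
$$M(x)=M_{\mathbb O}(x)=\mathcal J(x-\mathbb O,x-\mathbb O)+1,$$
$$A_K(x)=\mathcal J\big(x-\tfrac12(\mathbb X+\mathbb O),\ \mathbb X_K-\mathbb O_K\big)-\tfrac12\big(\#\mathbb O_K-1\big).$$
They do not depend on where the torus is cut, and $\sum_KA_K=\frac12(M_{\mathbb O}-M_{\mathbb X})-\frac12(n-\ell)$. For an empty rectangle $\rho$ from $x$ to $y$, we have [MOST07, Section 2]
$$M(x)-M(y)=1-2\#(\rho\cap\mathbb O),\qquad A_K(x)-A_K(y)=\#(\rho\cap\mathbb X_K)-\#(\rho\cap\mathbb O_K).\tag{1}$$

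Suppose that a component $C$ is a rectangle, with its two $X$'s at the north-east and south-west corners. For a dot $z$, or a decoration $z$ not on $C$, the number $\mathcal J(z,\mathbb X_C-\mathbb O_C)$ is $1$ if $z$ is inside $C$ and $0$ otherwise. Moreover, $\mathcal J(\mathbb X_C+\mathbb O_C,\mathbb X_C-\mathbb O_C)=1$. Therefore
$$A_C(x)=\#\{\text{dots inside }C\}-\tfrac12\#\{\text{decorations inside }C\}-1.\tag{2}$$

**§4. Signs.** A domain made of two consecutive empty rectangles, leading from $x$ to a different state, has exactly two such decompositions. The domains leading back to $x$ are the $n$ rows and the $n$ columns, each with one decomposition.

A *sign assignment* $\varepsilon$ gives opposite products to the two decompositions in the first case. It gives the product $+1$ to rows and $-1$ to columns. It is unique up to multiplying states by signs [MOST07, Section 4], so we may use the following one, due to Gallais [Gal08].

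Take the Clifford algebra with one generator $\gamma_i$ per vertical line and relations $\gamma_i\gamma_j+\gamma_j\gamma_i=-\delta_{ij}$. The elements $t_{ij}=\gamma_i-\gamma_j$ generate a double cover of the symmetric group. A reference state identifies each state $x$ with a permutation of the vertical lines, and we choose a lift $\tilde x$ of it. If $\rho$ goes from $x$ to $y$, with left side on $i$ and right side on $j$, define its sign by
$$\tilde x\,t_{ij}=\varepsilon(\rho)\,\tilde y.$$
This makes sense for non-empty rectangles too. From $t_{ij}=t_{ih}+t_{hj}$ and $t_{ih}^2=t_{hj}^2=-1$, we get
$$t_{ih}\,t_{ij}\,t_{hj}=-t_{ij}.\tag{3}$$
When we add lines to a grid, with prescribed dots on them, we keep the same lifts for the states containing these dots. The old rectangles then keep their signs.

**§5. Invariance for ordinary links.** The complex $C^-(G)$ is free over $\mathbb Z[U_O:O\in\mathbb O]$ on the states. Its differential counts each empty rectangle $\rho$ with coefficient $\varepsilon(\rho)\prod_{O\in\rho}U_O$.

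**Theorem 2.1** ([MOST07, Theorem 1.2]). *Let $G$ present an oriented link with numbered components, and choose one variable $U_i$ on each component. Filter $C^-(G)$ by all the gradings $A_K$. Its filtered quasi-isomorphism type over $\mathbb Z[U_1,\dots,U_\ell]$ depends only on the link.*

## Chapter II. Singular link Floer homology

### 3. Singular grid diagrams

**§6. Resolutions and peaks.** In a *singular grid diagram*, some rows and columns, called *singular*, contain four decorations in the cyclic order $XXOO$. In each of them, the first decoration is joined to the third and the second to the fourth. The two arcs bulge to the right in a column, or upwards in a row, and they meet at a double point.

Draw a *middle line* through the decorations of each singular row or column. The torus now has $n=\#\mathbb O$ lines in each direction. States and rectangles refer to these lines.

Near the middle line of a singular column, draw two curves $\lambda^0,\lambda^1$ crossing at four *nodes*, so that each of the four bigons contains one decoration. The nodes are kept away from the other lines. Two nodes separate decorations of different kinds. Choose one of them as the *peak* $c$, and call the decorations $Z_1,Z_2,Z_3,Z_4$, going upwards from $c$. Thus $Z_1,Z_2$ are of one kind and $Z_3,Z_4$ are of the other.

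The curve $\lambda^0$ has $Z_1,Z_3$ on its right and $Z_2,Z_4$ on its left, while $\lambda^1$ does the opposite. Keeping only $\lambda^i$ gives the *$i$-resolution* of the column. We orient the double point by declaring that **the first strand is the one through the $X$ among $Z_2,Z_3$**.

The definitions for rows are obtained by reflection in the diagonal $y=x$. From now on, the curves and the peaks are part of the diagram.

**§7. Associated links.** The second point below shows that our orientation rule is that of [Aud07, Appendix B].

**Proposition 3.1.**

1. *The $0$-resolution is positive and the $1$-resolution is negative.*
2. *A double point is oriented like the plane of the diagram if and only if its peak has an $X$ just above it (for a column) or just to its left (for a row).*
3. *Every singular link with oriented double points has a singular grid diagram.*

*Proof.* Consider a column which reads $XXOO$ from the bottom. The pair (upper arc, lower arc) is positive in the plane, and the upper arc carries the second $X$. The other patterns are obtained by reversing arcs. Each reversal changes the positive order, and also changes the arc carrying the cyclically second $X$. So the positive order always begins with the strand $Z_2Z_4$. This strand is our first strand exactly when $Z_1,Z_2$ are the $X$'s, which proves point 2.

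Picture the arcs as half-circles in the vertical plane above the middle line. The diagram is obtained by folding this plane down to the right, so the strand pushed to the left becomes the overpass. In the $0$-resolution this strand is $Z_2Z_4$, and point 1 follows.

Reflecting the grid in the diagonal rotates the link in space and reverses all its components. This preserves signs of crossings and reverses the plane, which settles the case of rows.

For point 3, note that a neighbourhood of a double point can be drawn as a singular column whose four horizontal strands leave to the left. Put every double point of a link diagram in this form, and make the rest rectilinear with vertical overpasses. The two possible peaks give the two orientations. ∎

### 4. The singular complex

**§8. Grid polygons.** For the purposes of induction, some components without double points may be declared *auxiliary*. Let
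$$R=\mathbb Z[V,\ U_O:O\in\mathbb O].$$
The *weight* of a decoration is $u(O)=U_O$ or $u(X)=V$, except that the $X$'s of auxiliary components have weight $0$.

If $G$ has $k$ double points, $\mathcal C(G)$ is the free $R$-module on the *generators* $x\otimes e_I$, where $x$ is a state and $I\in\{0,1\}^k$ is a choice of resolutions. Its gradings are computed in the resolved grid:

- the Maslov grading $M$, increased by the number of zeros in $I$;
- the grading $A_C$, for each auxiliary component $C$;
- the sum $A$ of the Alexander gradings of the other components.

The variable $U_O$ lowers $M$ by two and the Alexander grading of its component by one. The variable $V$ raises $A$ by one.

Attach a $2\times2$ matrix $g_\nu$ of determinant one to each node $\nu$. Unless stated otherwise, we take the *standard matrices*:
$$g_c=\begin{pmatrix}1&0\\-1&1\end{pmatrix}\ \text{ at peaks},\qquad g_\nu=1\ \text{ at the other nodes}.$$

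A *polygon* over a rectangle $\rho$, starting from the resolutions $I$, is drawn as follows. Each side of $\rho$ on a middle line is replaced by a path in $\lambda^0\cup\lambda^1$. This path starts on the curve prescribed by $I$, follows the motion of the dot, and may change curves at nodes. The curves on which the paths end give the new resolutions.

Passing a node $\nu$ from $\lambda^i$ to $\lambda^j$ contributes the factor $(g_\nu)_{ji}$ on a left or top side, and $(g_\nu^{-1})_{ji}$ on a right or bottom side. The weight of the polygon is the product of these factors and of the weights of the decorations inside it. Summing over polygons gives a matrix $w(\rho)$ acting on the $e_I$. We set
$$\partial(x\otimes e_I)=\sum_{y}\ \sum_{\substack{\rho\text{ empty}\\ \text{from }x\text{ to }y}}\varepsilon(\rho)\ y\otimes w(\rho)e_I.$$

With the standard matrices, a side can change curves only at a peak, and only from $\lambda^0$ to $\lambda^1$. This costs a sign on a left or top side. These are Audoux's polygons and signs. When no component is auxiliary, **setting $V=1$ gives his complex $C^-(G)$**, and setting $V=0$ gives its associated graded complex.

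**§9. Juxtapositions.** The next lemma holds for arbitrary weights of the decorations and arbitrary matrices $g_\nu$.

**Lemma 4.1.** *Let $\rho_1,\dots,\rho_d$ be consecutive rectangles, empty or not. The product $w(\rho_d)\cdots w(\rho_1)$ depends only on the initial state and on the domain $\rho_1+\dots+\rho_d$.*

*Proof.* On each middle line, the dot follows a path. Its homotopy class is determined by the initial state and the boundary of the domain. The product is a sum over independent lifts of these paths to the pairs of curves.

For given lifts, the polygons add up to a $2$-chain which agrees with the domain away from the middle lines. This $2$-chain, and hence the multiplicity of each decoration, depends on the lifts only as $1$-chains.

A backtrack inside a bigon therefore has no effect. If a path crosses a node $\nu$ and comes back, the $1$-chain does not depend on the curve used in between, and the sum over this curve gives $g_\nu^{-1}g_\nu=1$ or $g_\nu g_\nu^{-1}=1$. So all backtracks can be erased. ∎

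**§10. Transports.** Fix a singular column with middle line $\beta$, and put $u_i=u(Z_i)$. Write
$$\mathcal C(G)=\bigoplus_\xi R^2\,\xi,$$
where $\xi$ is a state together with resolutions of the other singular rows and columns. The coordinates $(a,b)$ on $R^2$ correspond to the resolutions $0$ and $1$ of our column. The *height* of $\xi$ is the point where $\beta$ meets the horizontal curve carrying its dot. It is never a decoration, even in a singular row.

Each term of $\partial$ is a scalar multiple of the *transport* along the path followed by this height. By definition, this transport is the composition of the following maps.

| passing | $Z_1$ | $Z_2$ | $Z_3$ | $Z_4$ | $c$ |
|---|---|---|---|---|---|
| upwards, $(a,b)\mapsto$ | $(u_1a,b)$ | $(a,u_2b)$ | $(u_3a,b)$ | $(a,u_4b)$ | $(a,b-a)$ |
| downwards, $(a,b)\mapsto$ | $(a,u_1b)$ | $(u_2a,b)$ | $(a,u_3b)$ | $(u_4a,b)$ | $(a,a+b)$ |

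Indeed, a left side picks up the decorations on its right, and a right side picks up those on its left. For arbitrary matrices, a node acts by $g_\nu$ upwards and by $g_\nu^{-1}$ downwards. In all cases the downward matrix is the adjugate of the upward one. We call *monodromy* the upward transport $T$ once around $\beta$.

**§11. Consistency.** Set $\omega=u(O)u(X)$ for a regular row or column with decorations $O$ and $X$. Set $\omega=\operatorname{tr}T$ for a singular one.

**Proposition 4.2.** *For arbitrary matrices $g_\nu$,*
$$\partial^2=\sum_{\text{rows}}\omega-\sum_{\text{columns}}\omega.\tag{4}$$
*For the standard matrices, $\partial^2=0$, and $\partial$ lowers $M$ by one and preserves the Alexander gradings.*

*Proof.* By §4 and Lemma 4.1, only the annuli between consecutive lines contribute to $\partial^2$. The two halves of a singular column have weights $T$ and $\operatorname{adj}T$, whose sum is $\operatorname{tr}T$. Rows behave likewise, and (4) follows.

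For the standard matrices, $T$ is triangular with trace $u_1u_3+u_2u_4$. Each $O$ then contributes the same term to both sums, because all the $X$'s of its component have the same weight.

We turn to degrees. Change one column from its $0$-resolution to its $1$-resolution, keeping the state $y$. The two $O$'s of the column pass into south-west/north-east position, which adds $1$ to $M_{\mathbb O}$. If the dot of $\beta$ lies between them, it passes into this position with both, which subtracts $2$. The same holds for $M_{\mathbb X}$, and the auxiliary gradings do not change. Taking the shift into account, we obtain
$$\deg(y\otimes e_1)-\deg(y\otimes e_0)=\begin{cases}\deg u_1&\text{if the height is between }Z_1\text{ and }Z_2,\\ \deg u_3&\text{if it is between }Z_3\text{ and }Z_4,\\0&\text{otherwise.}\end{cases}\tag{5}$$

Now compare a polygon that turns at $c$ with the one that stays on $\lambda^0$. Up to sign, turning multiplies the weight by an initial segment of $u_1^{-1}u_2u_3^{-1}u_4$ on a left side, or of $u_4^{-1}u_3u_2^{-1}u_1$ on a right side. There is one factor for each decoration passed after $c$. Since $\deg u_1=\deg u_2$ and $\deg u_3=\deg u_4$, this compensates (5) exactly. Rows are treated in the same way. Removing the turns one at a time reduces the claim to (1). ∎

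### 5. Invariance

We fix a singular column, with the notation of §10, and trade it for a crossing circle. Both the old and the new complex will be reduced to one small complex $D$.

**§12. From a singular column to a box.** Take the $1$-resolution of the column, so that $Z_1,Z_3$ lie just left of $\beta$ and $Z_2,Z_4$ just right of it. Add four lines:

- vertical lines $\beta_-$ and $\beta_+$, close to $\beta$ on its left and right, enclosing the four decorations;
- a horizontal line $\alpha_+$, just below the upper boundary of the row of $Z_3$;
- a horizontal line $\alpha_-$, just above the lower boundary of the row of $Z_2$.

We draw them so that no node lies between $\beta_-$ and $\beta_+$, or in the two thin new rows. They bound a closed *box* containing $Z_2$ and $Z_3$. Place four new decorations, called *corners*, just outside it:
$$\begin{array}{c|c|c|c}O&&&X\\ \hline &Z_3&&\\ &\vdots&\vdots&\\ &&Z_2&\\ \hline X&&&O\end{array}$$
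This gives a singular grid $G'$ with a new component $C$, which we declare auxiliary. Put $p=\beta_-\cap\alpha_+$ and $q=\beta_+\cap\alpha_-$.

**Lemma 5.1.** *The link of $G'$ is obtained from that of $G$ by adding the crossing circle of the double point and resolving this point negatively.*

*Proof.* As in §7, put the two arcs in a vertical plane. Enclose them in a thin ball lying over the column and above all horizontal strands. On the boundary sphere, the plane cuts out an equator through the four ends. The crossing circle is the curve on this sphere which meets the equator exactly twice, once between the incoming ends and once between the outgoing ends. This description determines it up to isotopy.

The strands enter at the $X$'s and leave at the $O$'s. The component $C$ can be placed on the floor of the ball, where it meets the equator between $Z_1,Z_2$ and between $Z_3,Z_4$. So it is the crossing circle, up to orientation.

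It turns clockwise around $Z_2,Z_3$, and the first strand rises through the floor at the $X$ among them. This strand therefore crosses the disc of $C$ negatively, as required. If the box wraps around the edge of the planar grid, then $C$ turns counterclockwise around $Z_4,Z_1$ instead. The second strand then crosses its disc positively, which gives the same orientation. ∎

**Lemma 5.2.** *In $G'$, the grading $A_C$ is the number of dots in the box minus $2$. For a generator $x$ of $G$ in which the column is $1$-resolved, $x\cup\{p,q\}$ has the same gradings as $x$, apart from the new grading $A_C=1$.*

*Proof.* Cut the torus away from the box. The first claim is (2).

Let $\delta=p+q-\mathbb O_C$. No old dot or decoration $z$ has a coordinate between those of $p$ and the neighbouring $O$, and likewise for $q$. Hence $\mathcal J(\delta,z)=0$. The four points of $\delta$ form a chain from north-west to south-east, so $\mathcal J(\delta,\delta)=0$. Thus $M$ is unchanged.

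The grading of an old component $K$ changes by
$$\mathcal J\big(\delta-\tfrac12(\mathbb X_C-\mathbb O_C),\ \mathbb X_K-\mathbb O_K\big)=\tfrac12\#(\mathbb O_K\cap\text{box})-\tfrac12\#(\mathbb X_K\cap\text{box}).$$
The box contains one $X$ and one $O$, neither of them auxiliary. This proves the lemma. ∎

Let $B$ be the summand of $\mathcal C(G')$ in degree $A_C=1$. The box holds at most three dots, so this is the highest degree and the two new variables do not occur in it. Hence $B$ is free over the ring $R$ of $G$, on the generators with three dots in the box. Its differential counts the polygons which avoid the four corners.

**§13. Reduction of the singular column.** The points $c,Z_1,\dots,Z_4$ cut $\beta$ into arcs $J_0,\dots,J_4$, numbered upwards from $c$. Thus $J_2$ runs from $Z_2$ to $Z_3$. The weights $u_2$ and $u_3$ are distinct variables: one is $V$ and the other is some $U_O$.

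Let $D$ be the free $R/(u_2,u_3)$-module on the generators in which the column is $1$-resolved and the height lies in $J_2$. Its differential counts the polygons between these generators.

**Lemma 5.3.** *We have $D=\mathcal C(G)/(\mathcal K'+\mathcal K'')$, where $\mathcal K'$, $\mathcal K''$ and $\mathcal K'\cap\mathcal K''$ are contractible subcomplexes.*

*Proof.* Define $\mathcal K'$ and $\mathcal K''$ in each summand $R^2\xi$, according to the height of $\xi$.

| height in | $J_0$ | $J_1$ | $J_2$ | $J_3$ | $J_4$ |
|---|---|---|---|---|---|
| $\mathcal K'$: $u_3$ divides | $b$ | $b$ | $b$ | $a-u_4b$ | $a-b$ |
| $\mathcal K''$: $u_2$ divides | $a+b$ | $a+u_1b$ | $b$ | $b$ | $b$ |

Substituting the formulas of §10 shows that each condition is carried into the neighbouring ones. So $\mathcal K'$ and $\mathcal K''$ are stable under transport, and they are subcomplexes. They are graded by (5).

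Outside $J_2$, one of them contains $(1,0)$ and the other contains a vector $(*,1)$, so their sum is $R^2$. On $J_2$, their sum is given by $b\in(u_2,u_3)$. The quotient is therefore $D$.

Now put
$$(\mathcal K_1,\mu_1)=(\mathcal K',u_3),\qquad(\mathcal K_2,\mu_2)=(\mathcal K'\cap\mathcal K'',u_2u_3),\qquad(\mathcal K_3,\mu_3)=(\mathcal K'',u_2).$$
On $J_i$, the subcomplex $\mathcal K_i$ is defined by $\mu_i\mid b$. By §10, the monodromy based in $J_i$ sends $(1,0)$ to $(u_1u_3,-\mu_i)$.

Replace the identity matrix at the node of $J_i$ by $1+sE$, where $s$ is a new variable and $E(a,b)=(b,0)$. A polygon passes this node at most once, so $\partial$ becomes $\partial+sH$ for some map $H$. The trace of the monodromy changes by $-s\mu_i$. The coefficient of $s$ in (4) then reads
$$\partial H+H\partial=\mu_i.$$

Each term of $H$ is a multiple of a transport with one factor $E$ inserted in $J_i$. If $\mu_i\mid b$, then $(b,0)$ is $\mu_i$ times a vector which again satisfies the condition on $J_i$. Hence $H\mathcal K_i\subset\mu_i\mathcal K_i$, and $H/\mu_i$ contracts $\mathcal K_i$. ∎

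**§14. Reduction of the box.** For a generator of $B$, let $l,m,r$ be the heights of the dots on $\beta_-,\beta,\beta_+$. We compare them with each other, and with $Z_2<Z_3$, inside the box. Let $\bar B$ be the free $R/(u_2,u_3)$-module on the generators with
$$l>Z_3>m>Z_2>r.\tag{6}$$
Its differential counts the polygons of $B$ between these generators.

**Lemma 5.4.** *The projection $B\to\bar B$ is a quasi-isomorphism.*

*Proof.* Call a polygon of $B$ *long* if one of the three dots leaves the box during its motion. A long polygon crosses both new rows and avoids the corners, so it lies between $\beta_-$ and $\beta_+$. It therefore exchanges two of the heights, of which the left one was the higher. It contains $Z_4$ unless these heights are $l$ and $m$.

For the other polygons we use the following observation.

> $(*)$ Suppose that a polygon which is not long reverses the order of two heights, of which the left one was the lower. Then either it is the rectangle spanned in the box by the two dots, or the heights are $l,r$ and it exchanges one of them with $m$.

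Indeed, if both dots move, we get the spanned rectangle. If only one moves, it passes the height of the other. By emptiness, the polygon must then stop at a line between them.

The statement is symmetric under a half-turn of the grid, and signs play no role in the argument. We may thus assume $u_3=u_4=V$. We take three successive quotients by acyclic subcomplexes.

*First quotient.* Let $B_1$ be spanned by $VB$ and by the generators which do not satisfy $l>Z_3>m$. Consider a polygon from such a generator to one satisfying this condition. If it is not long, it moves $l$ up or $m$ down past $Z_3$, so it contains $Z_3$. If it is long, it cannot exchange $l$ and $m$, so it contains $Z_4$. Its weight is a multiple of $V$ in both cases, and $B_1$ is a subcomplex.

Split $B_1=P\oplus Q$ according to whether $l<m$ or $l>m$. By $(*)$, we have $\partial_{QP}=\tau+\sigma$, where $\tau$ counts the spanned rectangles and $\sigma$ counts long polygons. A spanned rectangle has weight $V$ if it ends at a generator with $l>Z_3>m$, and weight $1$ otherwise. So $\tau$ is bijective.

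A polygon counted by $\sigma$ exchanges $m$ and $r$, starting from $r<l<m$. Hence $\tau^{-1}\sigma$ vanishes unless $r$ is the lowest height, and it produces generators in which $r$ is the highest. Its square is zero, so $\partial_{QP}$ is bijective. By Lemma 1.1, $B_1$ is acyclic.

In $B/B_1$ we have $V=0$ and $l>Z_3>m$, and long polygons no longer contribute.

*Second quotient.* A polygon which moves $r$ down past $Z_3$ either contains $Z_3$ or exchanges $r$ with $m$. It contributes zero in both cases. So the generators with $r>Z_3$ span a subcomplex.

Split this subcomplex according to whether $l<r$ or $l>r$. By $(*)$, only the spanned rectangle leads from the first part to the second. It is empty and has weight $1$, so the subcomplex is acyclic.

*Third quotient.* We now have $l>Z_3$ and $m,r<Z_3$. A polygon which moves $m$ up or $r$ down past $Z_2$ contains $Z_2$. So the multiples of $u_2$, together with the generators which do not satisfy $m>Z_2>r$, span a subcomplex.

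Split this subcomplex according to whether $m<r$ or $m>r$. By $(*)$, only the spanned rectangle leads from the first part to the second. It gives a bijection, as $\tau$ did above. This subcomplex is acyclic too, and the quotient is $\bar B$. ∎

**§15. Comparison of the two reductions.**

**Lemma 5.5.** *There is a quasi-isomorphism $\bar B\to D$ which preserves the gradings of $G$.*

*Proof.* In $\bar B$ and in $D$, a dot on $\beta_-$, $\beta$ or $\beta_+$ cannot leave, during its motion, the interval of the box assigned to it by (6). It would have to come back through the other end, and the polygon would contain $Z_2$, $Z_3$ or a corner.

In particular, a polygon of $D$ has no side on $\beta$ at the level of $p$. It therefore contains either all or none of $p$ and the two upper corners. If it contains them, its bottom side passes between $Z_3$ and $p$, since it avoids $Z_3$. The symmetric statement holds at $q$.

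Suppose that the rows of $Z_2$ and $Z_3$ are regular. No horizontal curve then passes between $Z_3$ and $p$, or between $q$ and $Z_2$. So every generator of $\bar B$ contains $p$ and $q$, and every polygon of $D$ avoids $p$, $q$ and the corners. The signs agree by §4. Hence $x\cup\{p,q\}\mapsto x$ is an isomorphism $\bar B\to D$, and it preserves the gradings by Lemma 5.2.

The case where one of these rows is singular is treated in the Appendix. ∎

**§16. Proof of Theorem 2 and of invariance.** Lemmas 5.4 and 5.5 give a quasi-isomorphism $B\to D$. By Lemmas 5.3 and 1.2, it lifts to a quasi-isomorphism
$$\mathcal C(G')_{A_C=1}\longrightarrow\mathcal C(G),\tag{7}$$
which is $R$-linear and preserves all the gradings of $G$.

Start from a diagram $G$ with no auxiliary component, and apply this construction to each singular column in turn. Then apply its reflection in the diagonal to each singular row. The reflection changes the sign in the transport at the peak, which is undone by $b\mapsto-b$. It also changes the sign of the trace in (4), which is harmless. The Appendix is not needed for rows, since no singular column remains.

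We end with an ordinary grid $G^\sharp$, which presents $L^\sharp$ by Lemma 5.1. Each map (7) preserves the gradings of the circles added before it. These maps therefore compose to a quasi-isomorphism
$$\mathcal C(G^\sharp)_{A_{C_1}=\dots=A_{C_k}=1}\longrightarrow\mathcal C(G)$$
of free complexes over the ring of $G$. It remains a quasi-isomorphism at $V=0$. At $V=1$, it is therefore a filtered quasi-isomorphism $C^-(G^\sharp)_{\mathbf 1}\to C^-(G)$. This proves Theorem 2.

The operation $(\cdot)_{\mathbf 1}$ applies to filtered maps. On associated graded complexes it merely selects a direct summand, so it preserves filtered quasi-isomorphisms. By Theorem 2.1, the filtered quasi-isomorphism type of $C^-(G^\sharp)_{\mathbf 1}$ over $\mathbb Z[U_1,\dots,U_\ell]$ depends only on $L^\sharp$ with its distinguished circles, hence only on $L$. Together with Proposition 4.2 and §1, this proves point 1 of Theorem 1. ∎

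## Chapter III. Discussion

### 6. Exact triangle and acyclicity

**§17. The exact triangle.** With no double point, §8 gives the complex of §5. Otherwise, fix a double point. A polygon never changes its resolution from $1$ to $0$, so the generators in which it is $1$-resolved span a subcomplex. If $G_+$ and $G_-$ are the two resolved grids, we obtain an exact sequence
$$0\longrightarrow C^-(G_-)\longrightarrow C^-(G)\longrightarrow C^-(G_+)[1]\longrightarrow0,$$
where $[1]$ raises the Maslov grading by one. It splits as a sequence of graded modules, so it stays exact for every version of the complex. The long exact sequence in homology proves point 2 of Theorem 1. ∎

**§18. Acyclicity for singular loops.** Call a double point *separating* if some sphere meets $L$ only at this point and is transverse there to both strands. The double point of a singular loop is separating, and so is that of any singular connected sum. The next proposition thus proves point 3 of Theorem 1.

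**Proposition 6.1.** *If $L$ has a separating double point, then $C^-(G)$ is filtered quasi-isomorphic to $0$.*

*Proof.* The two strands cross the sphere in opposite directions. The crossing circle $C$ can therefore be drawn on the sphere, where it bounds a disc disjoint from the rest of $L^\sharp$. So $C$ is a split unknot.

Choose a block diagonal grid for $L^\sharp$ in which $C$ is a $2\times2$ block. It encloses no decoration and at most one dot. By (2), we have $A_C\le0$ on the whole complex, so the piece of degree $A_C=1$ is zero. We conclude by Theorems 2.1 and 2. ∎

## Conclusion

Theorem 2 turns questions about the singular theory into questions about the ordinary link $L^\sharp$. One of them is Audoux's conjecture that a planar diagram with only double points, all oriented like the plane, is acyclic. We do not address it here. The second part of [Aud07], on Khovanov homology, is independent of the theorem considered in this paper.

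## Appendix. Decorations shared with a singular row

We finish the proof of Lemma 5.5. Let $\bar B'$ be defined like $\bar B$, after erasing $\beta_-$, $\alpha_+$ and the two upper corners. We construct a quasi-isomorphism $\bar B\to\bar B'$.

The same argument, after a half-turn, gives a quasi-isomorphism $\bar B'\to D$. Indeed, it does not use the presence of $\beta_+$. Moreover, the half-turn replaces each $t_{ij}$ by $-t_{ij}$, which preserves (3) and the signs of annuli.

As in §15, a polygon of $\bar B'$ contains all or none of $p$ and the two upper corners. In the first case, its bottom side passes between $Z_3$ and $p$. If the row of $Z_3$ is regular, we get $\bar B\cong\bar B'$ as before.

**§19. Cancelling the new row.** Suppose that the row of $Z_3$ is singular, with middle line $\alpha_0$ and upper boundary $\alpha'$. The lines $\alpha_0,\alpha_+,\alpha'$ are consecutive. The dot of $\beta_-$ is either $p$ or lies on the curve of $\alpha_0$ which passes above $Z_3$.

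Call *strip* the closed region between $\beta_-$ and $\beta_+$. Order the vertical lines outside it by starting on its right and going rightwards around the torus.

Let $N\subset\bar B$ be spanned by the generators containing $p$. In any other generator, the dots of $\alpha_+$ and $\alpha'$ lie on lines $i$ and $i'$ outside the strip. Let $P$ and $Q$ be spanned by the generators with $i<i'$ and with $i>i'$, respectively.

Consider a polygon from $P$ to $Q$. If both dots move, it lies in the new row, since the other rectangle with these corners contains $Z_3$. If only one dot moves, emptiness prevents it from passing the other, so it must cross the strip. The dot of $\alpha_+$ would have to do so leftwards, along a top side. The bottom side would then lie below $\alpha_0$, whose dot is on $\beta_-$, and the polygon would contain $Z_3$. Hence $\partial_{QP}=\tau+\sigma$, where:

- $\tau$ counts the rectangle from $i$ to $i'$ in the new row;
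- $\sigma$ counts the polygons whose bottom side lies on $\alpha'$, crosses the strip and ends before $i$.

Give the two upper corners weight $1$, and let $S\colon Q\to P$ count the empty polygons whose bottom side lies on $\alpha_+$ and crosses the strip. By emptiness, such a side ends on a line $j\le i'$. Write $S=S_0+S_1$, where $S_0$ is the case $j=i'$, in which the polygon lies in the new row. We compute the four compositions.

- The domain counted by $\tau S_0$ is the new row, so $\tau S_0=1$.
- The maps $\sigma S_0$ and $\tau S_1$ count the two decompositions of the same L-shaped domains. They cancel by §4 and Lemma 4.1.
- In $\sigma S_1$, the second rectangle would start at $i'$, pass the line $i$, cross the strip and end before $j$. If its top is higher than that of the first rectangle, it contains the new dot of $i$. Otherwise, its north-east corner was inside the first rectangle. Both cases contradict emptiness, so $\sigma S_1=0$.

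Thus $\partial_{QP}S=1$. The modules $P$ and $Q$ are free of the same finite rank, so $S=\partial_{QP}^{-1}$. Lemma 1.1 gives a quasi-isomorphism
$$\bar B\longrightarrow\big(N,\ \partial_{NN}-\partial_{NP}\,S\,\partial_{QN}\big).$$

**§20. The remaining differential.** Forgetting $p$ identifies $N$ with $\bar B'$ as a module. The term $\partial_{NN}$ counts the polygons of $\bar B'$ which do not contain $p$.

The term $\partial_{NP}S\partial_{QN}$ counts the sequences of three empty rectangles
$$[i,\beta_-]\times[\alpha_0,\alpha_+],\qquad[i,j]\times[\alpha_+,\alpha],\qquad[\beta_-,j]\times[\alpha_0,\alpha_+],$$
where $\alpha$ is a horizontal line and intervals are read rightwards or upwards on the torus. They tile the rectangle $\rho=[i,j]\times[\alpha_0,\alpha]$, whose only interior dot is $p$.

Conversely, a polygon of $\bar B'$ containing $p$ lies over such a rectangle $\rho$. Its tiling occurs exactly once in the count. Indeed, emptiness forces $j\le i'<i$, so the first tile leads to $Q$ and the second to $P$.

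By Lemma 4.1, the product of the three weights is $w(\rho)$. We have omitted the terms whose intermediate dot on $\beta_-$ lies on the curve of $\alpha_0$ below $Z_3$. These terms vanish anyway, since their third polygon contains $Z_3$. By (3), the product of the three signs is $-\varepsilon(\rho)$.

So $-\partial_{NP}S\partial_{QN}$ counts the polygons of $\bar B'$ which contain $p$, with their correct weights and signs. The complex obtained in §19 is therefore $\bar B'$. The composite $\bar B\to\bar B'\to D$ is homogeneous and sends $x\cup\{p,q\}$ to $x$, so it preserves the gradings by Lemma 5.2. ∎
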